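\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Infinitely many quadruples have the property $D(n)$ for three nonzero values of $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diophantine quadruples, $D(n)$-tuples, elliptic curve}
\subjclass[2020]{11D09, 11G05}

\begin{document}

\begin{abstract}
A set of nonzero integers has the property $D(n)$ if $ab+n$ is a square whenever $a$ and $b$ are distinct elements of it. Dujella and Petri\v{c}evi\'c proved that infinitely many non-proportional quadruples have this property for two nonzero values of $n$. In 2026, Wojewoda found the first quadruple with three such values, and Eng{\o}y found another. Whether there are infinitely many was left open. We prove that there are, by placing both examples in a family parametrized by an elliptic curve of rank at least two.
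\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $n$ be an integer. A set of $m$ distinct nonzero integers is a \emph{$D(n)$-$m$-tuple} if adding $n$ to the product of any two of its elements gives a square. In this case we call $n$ a \emph{parameter} of the set. The classical examples are the $D(256)$-quadruple $\{1,33,68,105\}$ of Diophantus and the $D(1)$-quadruple $\{1,3,8,120\}$ of Fermat. Multiplying the elements by $k$ multiplies each parameter by $k^2$, so sets are counted up to proportionality.

A set can have more than one parameter. For instance, $\{8,21,55\}$ is both a $D(1)$-triple and a $D(4321)$-triple. Ad\v{z}aga, Dujella, Kreso and Tadi\'c \cite{ADKT} showed that infinitely many $D(1)$-triples have two further parameters. For a quadruple each parameter imposes six conditions, and examples are much scarcer. Dujella and Petri\v{c}evi\'c \cite{DP1} proved that there are infinitely many non-proportional quadruples with two nonzero parameters. In \cite{DP2} they showed that the elements can be taken to be squares, in which case $0$ is a parameter as well.

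Dujella \cite[Problem 5.14]{Du} asked whether a quadruple can have three distinct nonzero parameters. After a large computer search, Wojewoda \cite{Wo} found the quadruple
\begin{equation}\label{eq:W}
\{-29791,\ 77841,\ 100625,\ 216000\},
\end{equation}
whose nonzero parameters are $6448694400$, $9977486400$ and $33838347600$. Eng{\o}y (see \cite[Section 5]{Wo}) then found an example with positive elements,
\begin{equation}\label{eq:En}
\{119164,\ 1026256,\ 21437500,\ 132137500\},
\end{equation}
with the parameters $1323465775625$, $23894842160000$ and $65800285040000$. These are the only examples recorded in \cite{Wo}, where the existence of infinitely many non-proportional ones is stated as an open problem. We solve this problem.

\begin{theorem}\label{thm:main}
There are infinitely many pairwise non-proportional quadruples each of which is a $D(n)$-quadruple for three distinct positive integers $n$.

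More precisely, there is a constant $C>0$ such that, for each $j\in\{0,1,2,3,4\}$ and all sufficiently large $N$, the interval $[-N,N]$ contains at least $C\log N$ pairwise non-proportional quadruples of this kind with exactly $j$ negative elements.
\end{theorem}

\noindent Changing all four signs does not affect the parameters, so only $j=0,1,2$ have to be treated.

The construction can be summarized as follows. Take integers $x,y,z,w$ with
\begin{equation}\label{eq:curve}
z^2=4x^2+xy+4y^2,\qquad w^2=109x^2+223xy+109y^2,
\end{equation}
and put
\[
r=x+2y,\qquad s=2x+y,\qquad m=(x+y)(8x^2+13xy+8y^2).
\]
The four elements are
\begin{equation}\label{eq:abcd}
a=4x^3,\qquad b=4y^3,\qquad c=m+2rsz,\qquad d=m-2rsz.
\end{equation}
The three parameters are $n_i=x^2y^2k_i$, where
\begin{equation}\label{eq:k}
k_1=16(x^2+3xy+4y^2),\quad k_2=16(4x^2+3xy+y^2),\quad k_3=4x^2-15xy+4y^2.
\end{equation}
Eighteen numbers are required to be squares. The first equation in \eqref{eq:curve} accounts for seventeen of them, and the second for the remaining one. We obtain solutions of \eqref{eq:curve} from the elliptic curve
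\begin{equation}\label{eq:E}
E:\qquad Y^2=X(X-5)(X+343),
\end{equation}
which has rank at least $2$ over $\Q$.

Section \ref{sec:lines} describes the structure common to \eqref{eq:W} and \eqref{eq:En}, which leads to these formulas. In Section \ref{sec:constr} we prove the eighteen identities and find the degenerate cases. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Section \ref{sec:explicit} contains explicit formulas and a new numerical example.

\section{The elliptic curve attached to three parameters}\label{sec:lines}

\noindent Suppose that $\{a,b,c,d\}$ has three distinct parameters $n_1,n_2,n_3$. Then all six products $ab,ac,\dots,cd$ are $X$-coordinates of rational points on the elliptic curve
\[
\mathcal{C}:\qquad Y^2=f(X),\qquad f(X)=(X+n_1)(X+n_2)(X+n_3).
\]
If a rational line $Y=L(X)$ meets $\mathcal{C}$ at points with $X$-coordinates $X_1,X_2,X_3$, then
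\begin{equation}\label{eq:chord}
f(X)=(X-X_1)(X-X_2)(X-X_3)+L(X)^2.
\end{equation}
Dujella, Kazalicki, Miki\'c and Szikszai \cite[Proposition 1]{DKMS} evaluated this identity at $X=0$ to obtain square values for Diophantine tuples. Evaluating it at the roots of $f$ gives
\[
(X_1+n_i)(X_2+n_i)(X_3+n_i)=L(-n_i)^2,\qquad i=1,2,3.
\]
Thus a single collinearity creates a dependence among the square conditions for all three parameters at once. Two suitable collinearities determine $f$ up to one rational number.

\begin{proposition}\label{prop:lines}
The following are equivalent.
\begin{itemize}
\item[a)] There are two rational lines through one point of $\mathcal{C}$ with $X=ab$, such that the first meets $\mathcal{C}$ again at $X=ac$ and $X=bd$, and the second at $X=ad$ and $X=bc$.
\item[b)] For some $t\in\Q^\times$, the polynomial $f$ is equal to
\[
f_t(X)=(X-ab)\Bigl(X^2-\frac{(a+b)(c+d)}{2}X+abcd\Bigr)+\frac{(c-d)^2}{4t^2}X^2+\frac{t^2(a-b)^2}{4}(X-ab)^2 .
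\]
\end{itemize}
\end{proposition}

\begin{proof}
Put $g_1=(X-ab)(X-ac)(X-bd)$ and $g_2=(X-ab)(X-ad)(X-bc)$, so that
\[
g_2-g_1=(a-b)(c-d)X(X-ab).
\]
By \eqref{eq:chord}, statement a) says that $f=g_1+L_1^2=g_2+L_2^2$, where $L_1,L_2\in\Q[X]$ have degree at most $1$ and $L_1(ab)=L_2(ab)$. Under the last condition, $L_1^2-L_2^2=g_2-g_1$ holds exactly when
\[
L_1-L_2=t(a-b)(X-ab),\qquad L_1+L_2=t^{-1}(c-d)X
\]
for some $t\in\Q^\times$. For these $L_1$ and $L_2$, the common value of $g_1+L_1^2$ and $g_2+L_2^2$ is
\[
\tfrac12(g_1+g_2)+\tfrac14(L_1+L_2)^2+\tfrac14(L_1-L_2)^2=f_t. \qedhere
\]
\end{proof}

Both known examples have this form with $t=2$, and in both the ratio $a/b$ is a cube. Indeed, after \eqref{eq:W} is multiplied by $4$, we have $a=4x^3$ and $b=4y^3$, with $(x,y)=(-31,60)$ in \eqref{eq:W} and $(x,y)=(31,175)$ in \eqref{eq:En}. In each case, two of the three numbers $ab+n_i$ are
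\[
\bigl(4xy(x+2y)\bigr)^2\qquad\text{and}\qquad\bigl(4xy(2x+y)\bigr)^2 .
\]
We impose the same relations for arbitrary $x$ and $y$. This fixes $n_1$ and $n_2$, and the conditions $f_2(-n_1)=f_2(-n_2)=0$ become two equations for $c+d$ and $cd$. The numbers $c,d$ in \eqref{eq:abcd} are a solution, and $-n_3$ is then the third root of $f_2$ (see Remark \ref{rem:f2}). In the next section we check the resulting formulas directly.

\section{Construction of the quadruples}\label{sec:constr}

\noindent In this section $x,y,z$ are integers with $z^2=4x^2+xy+4y^2$, and $r$, $s$, $m$, $a$, $b$, $c$, $d$, $k_i$, $n_i$ are as in the introduction. The formulas have two symmetries. The substitution $z\mapsto-z$ exchanges $c$ with $d$, and fixes $a$, $b$ and each $n_i$. The substitution $x\leftrightarrow y$ exchanges $r$ with $s$, $a$ with $b$, and $n_1$ with $n_2$, and fixes $c$, $d$ and $n_3$.

\begin{proposition}\label{prop:identities}
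We have
\begin{equation}\label{eq:last}
cd+n_3=x^2y^2(109x^2+223xy+109y^2).
\end{equation}
Each of the other seventeen sums of a product and a parameter is the square of the corresponding entry in the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
 & n_1 & n_2 & n_3\\ \hline
ab & 4xyr & 4xys & xyz\\
ac & 2x(xs+rz) & 2x(rs+xz) & x(4xr+sz)\\
ad & 2x(xs-rz) & 2x(rs-xz) & x(4xr-sz)\\
bc & 2y(rs+yz) & 2y(yr+sz) & y(4ys+rz)\\
bd & 2y(rs-yz) & 2y(yr-sz) & y(4ys-rz)\\
cd & xy(11x+13y) & xy(13x+11y) &
\end{array}
\]
\end{proposition}

\begin{proof}
We have $ab+n_i=x^2y^2(16xy+k_i)$, and $16xy+k_i$ equals $16r^2$, $16s^2$, $z^2$ for $i=1,2,3$. This gives the first row.

For the second row, write
\[
ac+n_i=x^2\bigl(4xm+y^2k_i+8xrsz\bigr).
\]
We use the expansions
\begin{align*}
m&=8x^3+21x^2y+21xy^2+8y^3,\\
r^2z^2&=4x^4+17x^3y+24x^2y^2+20xy^3+16y^4,\\
s^2z^2&=16x^4+20x^3y+24x^2y^2+17xy^3+4y^4,\\
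r^2s^2&=4x^4+20x^3y+33x^2y^2+20xy^3+4y^4.
\end{align*}
They give
\begin{alignat*}{2}
4xm+y^2k_1&=32x^4+84x^3y+100x^2y^2+80xy^3+64y^4&&=(2xs)^2+(2rz)^2,\\
4xm+y^2k_2&=32x^4+84x^3y+148x^2y^2+80xy^3+16y^4&&=(2rs)^2+(2xz)^2,\\
4xm+y^2k_3&=32x^4+84x^3y+88x^2y^2+17xy^3+4y^4&&=(4xr)^2+(sz)^2.
\end{alignat*}
Each right-hand side has the form $A^2+B^2$ with $2AB=8xrsz$. Hence $ac+n_i=x^2(A+B)^2$, which is the second row. The rows for $ad$, $bc$ and $bd$ follow by applying the two symmetries.

Finally,
\begin{align*}
m^2&=64(x^6+y^6)+336(x^5y+xy^5)+777(x^4y^2+x^2y^4)+1010x^3y^3,\\
4r^2s^2z^2&=64(x^6+y^6)+336(x^5y+xy^5)+672(x^4y^2+x^2y^4)+772x^3y^3.
\end{align*}
Subtracting, we get
\begin{equation}\label{eq:cd}
cd=x^2y^2(105x^2+238xy+105y^2)=7x^2y^2(3x+5y)(5x+3y).
\end{equation}
Adding $n_1$, $n_2$ and $n_3$ to \eqref{eq:cd} gives the last row and \eqref{eq:last}.
\end{proof}

The construction degenerates only for finitely many ratios $x/y$.

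\begin{lemma}\label{lem:nondeg}
Assume that $xy\neq0$ and that neither $x/y$ nor $y/x$ belongs to
\[
\{1,\ -1,\ -2,\ -4,\ -5/3,\ -5/4\}.
\]
Then $a,b,c,d$ are distinct and nonzero, and $n_1,n_2,n_3$ are distinct and nonzero.
\end{lemma}

\begin{proof}
Clearly $ab\neq0$ and $a\neq b$, and $cd\neq0$ by \eqref{eq:cd}. The form $4x^2+xy+4y^2$ is definite, so $z\neq0$ and $c-d=4rsz\neq0$. Next,
\[
(a-c)(a-d)=a^2-2ma+cd=-3x^2(x-y)(4x+5y)(4x^2+13xy+7y^2).
\]
The last factor has discriminant $57$, so it does not vanish. Thus $a\notin\{c,d\}$, and $b\notin\{c,d\}$ by symmetry.

The forms $k_1$ and $k_2$ are positive definite, and $k_3$ has discriminant $161$. Hence no $n_i$ is zero. They are distinct because
\[
k_1-k_2=48(y^2-x^2),\quad k_1-k_3=3(x+4y)(4x+5y),\quad k_2-k_3=3(4x+y)(5x+4y). \qedhere
\]
\end{proof}

\section{Rational points and proof of Theorem \ref{thm:main}}\label{sec:proof}

\noindent It remains to make \eqref{eq:last} a square, that is, to solve both equations in \eqref{eq:curve}. We use two standard facts from $2$-descent on the curve $E$ in \eqref{eq:E}; see \cite[Proposition X.1.4]{Si}. First, if $(X,Y)\in2E(\Q)$, then $X$, $X-5$ and $X+343$ are rational squares. Second, there is a homomorphism
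\[
\delta:E(\Q)/2E(\Q)\longrightarrow\Q^\times/\Q^{\times2}
\]
with $\delta(X,Y)=X-5$ for $X\neq5$ and $\delta(5,0)=5\cdot348$.

\begin{lemma}\label{lem:rank}
The rank of $E(\Q)$ is at least $2$.
\end{lemma}

\begin{proof}
The curve contains the points
\[
P=(-7,168),\qquad Q=(7,70),\qquad (0,0),\qquad (5,0).
\]
Their images under $\delta$ are the classes of $-3$, $2$, $-5$ and $3\cdot5\cdot29$, which are independent in $\Q^\times/\Q^{\times2}$. So $E(\Q)/2E(\Q)$ has at least $16$ elements. Since all the $2$-torsion of $E$ is rational, this group has order $2^{2+\operatorname{rank}E(\Q)}$.
\end{proof}

Let $R\in2E(\Q)$, $R\neq\mathcal{O}$, and write
\[
X(R)=\alpha^2,\qquad X(R)-5=\beta^2,\qquad X(R)+343=\gamma^2
\]
with rational $\alpha,\beta,\gamma\geq0$. Note that $\alpha\geq\sqrt5$. If $\alpha=p/q$ with coprime positive integers $p$ and $q$, we put
\begin{equation}\label{eq:xyzw}
x=p-21q,\qquad y=p+21q,\qquad z=3q\gamma,\qquad w=21q\beta.
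\end{equation}
Then
\begin{align*}
4x^2+xy+4y^2&=9(p^2+343q^2)=z^2,\\
109x^2+223xy+109y^2&=441(p^2-5q^2)=w^2.
\end{align*}
The rational numbers $z$ and $w$ have integral squares, so they are integers. Thus $(x,y,z,w)$ is an integer solution of \eqref{eq:curve}. We denote the corresponding set $\{a,b,c,d\}$ by $\mathcal{A}(R)$.

\begin{lemma}\label{lem:signs}
Let $I_0=(21,35)$, $I_1=(13,21)$ and $I_2=(3,5)$. If $\alpha\in I_j$, then $\mathcal{A}(R)$ consists of four distinct nonzero integers, exactly $j$ of which are negative, and it has three distinct positive parameters.
\end{lemma}

\begin{proof}
The ratio $x/y=(\alpha-21)/(\alpha+21)$ lies in $(-1,1)$. The ratios in this interval excluded by Lemma \ref{lem:nondeg} are $0$, $-1/4$, $-1/2$, $-3/5$, $-4/5$. They correspond to $\alpha=21$, $63/5$, $7$, $21/4$, $7/3$, none of which lies in any $I_j$. By Proposition \ref{prop:identities} and Lemma \ref{lem:nondeg}, $\mathcal{A}(R)$ is therefore a quadruple with the distinct parameters $n_1,n_2,n_3$. They are positive, since $k_1$ and $k_2$ are positive definite and $k_3=7q^2(1449-\alpha^2)$.

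The element $b$ is positive, and $a$ has the sign of $\alpha-21$. Further, $c+d=2m>0$, because $x+y=2p>0$ and $8x^2+13xy+8y^2$ is positive definite. By \eqref{eq:cd}, the product $cd$ has the sign of $(8\alpha+42)(8\alpha-42)$. So $c$ and $d$ are both positive if $\alpha>21/4$, and have opposite signs if $\alpha<21/4$. This gives the stated number of negative elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $j\in\{0,1,2\}$. By Lemma \ref{lem:rank}, there are independent points $R_1,R_2\in2E(\Q)$. The group $\Lambda=\Z R_1+\Z R_2$ lies in the identity component
\[
E(\R)^0=\{\mathcal{O}\}\cup\{(X,Y)\in E(\R):X\geq5\}\cong\R/\Z,
\]
and is dense there because it is infinite. Let $U$ be the set of points $(X,Y)\in E(\R)^0$ with $\sqrt X\in I_j$. This set is open and nonempty, so its translates by $\Lambda$ cover $E(\R)^0$. By compactness, finitely many of them suffice, say $U+\lambda_1,\dots,U+\lambda_\ell$.

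Let $M$ be a positive integer. Among the points $e_1R_1+e_2R_2$ with $1\leq e_1,e_2\leq M$, at least $M^2/\ell$ lie in the same translate $U+\lambda_i$. Subtracting $\lambda_i$, we obtain at least $M^2/\ell$ points $R\in U\cap\Lambda$ whose coordinates in the basis $R_1,R_2$ are $O(M)$. By Lemma \ref{lem:signs}, each $\mathcal{A}(R)$ is a quadruple of the required kind.

The canonical height is a quadratic form on $\Lambda$, and it differs by a bounded amount from half the logarithmic height of $X(R)$, which is $\log\max(p,q)$; see \cite[Theorem VIII.9.3]{Si}. Hence $\log\max(p,q)=O(M^2)$ for our points. By \eqref{eq:abcd} and \eqref{eq:xyzw}, the elements of $\mathcal{A}(R)$ are $O(\max(p,q)^3)$. They are therefore at most $\exp(C_1M^2)$ in absolute value, where $C_1>0$ does not depend on $M$.

The ratio $a/b=\bigl((\alpha-21)/(\alpha+21)\bigr)^3$ determines $\alpha$, and so it determines $R$ up to sign. A quadruple has at most $12$ ratios of two distinct elements, and proportional quadruples have the same ratios. Thus at most $24$ points $R$ give quadruples in any one proportionality class, and we have found at least $M^2/(24\ell)$ classes. Taking $M=\lfloor\sqrt{(\log N)/C_1}\rfloor$ completes the proof.
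\end{proof}

\section{Explicit formulas}\label{sec:explicit}

\noindent For $R=2T$ with $T=(X,Y)$, the duplication formula gives
\[
\alpha=\frac{X^2+1715}{2|Y|}.
\]
The table below shows the outcome for some small combinations $T$ of the points $P$ and $Q$ from Lemma \ref{lem:rank}. Common factors of $x,y,z,w$ have been removed.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|l}
T & X(T) & \alpha & (x,y,z,w) & \text{quadruple}\\ \hline
P & -7 & 21/4 & (-3,5,11,19) & \text{degenerate}\\
Q & 7 & 63/5 & (-1,4,8,31) & \text{degenerate}\\
P-Q & -49 & 7/3 & (-4,5,12,3) & \text{degenerate}\\
2P-Q & 343 & 87/13 & (-31,60,128,287) & \text{\eqref{eq:W} multiplied by $4$}\\
2P-2Q & 49/9 & 721/24 & (31,175,363,2157) & \text{\eqref{eq:En}}\\
P-2Q & -343/4 & 141/44 & (-261,355,827,707) & \text{new}
\end{array}
\]
The last row gives
\[
a=-71118324,\qquad b=178955500,\qquad c=-91248500,\qquad d=156795264,
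\]
with the parameters
\[
n_1=4708096\cdot92655^2,\qquad n_2=1928704\cdot92655^2,\qquad n_3=2166409\cdot92655^2.
\]
The eighteen square roots are as follows.
\[
\begin{array}{c|rrr}
 & n_1 & n_2 & n_3\\ \hline
ab & 166408380 & 61893540 & 76625685\\
ac & 216583020 & 151813260 & 158391765\\
ad & 171078192 & 73531008 & 86298867\\
bc & 155207420 & 15113060 & 47634965\\
bd & 261683280 & 211227840 & 216004365\\
cd & 161590320 & 47439360 & 65507085
\end{array}
\]

The family can also be written in terms of one variable. The first equation in \eqref{eq:curve} has the solution
\[
x=4u-1,\qquad y=u(7u-4),\qquad z=14u^2-7u+2,
\]
for which \eqref{eq:abcd} becomes
\begin{alignat*}{2}
a&=4(4u-1)^3,&\qquad c&=7u^2(4u-1)^2(7u-3)(7u+5),\\
b&=4u^3(7u-4)^3,&\qquad d&=(7u-4)^2(5u+1)(3u-1).
\end{alignat*}
These polynomials satisfy seventeen of the eighteen conditions identically. The remaining condition is
\[
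w^2=5341u^4+140u^3-1641u^2+20u+109.
\]

\section{Concluding remarks}

\begin{remark}\label{rem:f2}
Every member of the family satisfies the conditions of Proposition \ref{prop:lines} with $t=2$. Indeed, the monic cubics $(X+n_1)(X+n_2)(X+n_3)$ and $f_2(X)$ both have $x^2y^2(84x^2+81xy+84y^2)$ as the coefficient of $X^2$. Both take the value $256x^6y^6r^2s^2z^2$ at $X=ab$, and the value
\[
256x^6y^6\,(16x^6-105x^4y^2-270x^3y^3-105x^2y^4+16y^6)
\]
at $X=0$. Hence they are equal.
\end{remark}

\begin{remark}
For $T=Q$ the four elements are distinct and nonzero, but $n_2=n_3$. After division by $4$ we get $\{-1,7,64,119\}$ with the parameters $128$ and $848$, one of the examples with two parameters in \cite{DP1}.
\end{remark}

\begin{remark}
We do not know whether a quadruple can have four distinct nonzero parameters, or whether there are quadruples with three such parameters outside our family. The construction also does not answer Dujella's question \cite[Problem 5.15]{Du} whether a quintuple can have two distinct nonzero parameters.
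\end{remark}

\end{document}
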